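\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\HT}{\mathbf{HT}[\mathcal{P}]}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\nil}{\langle\,\rangle}
\newcommand{\lists}[1]{{!}#1}
\newcommand{\imp}{\Rightarrow}
\newcommand{\app}{\mathbf{a}}

\title{The Herbrand Topos via Implication and Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of Van den Berg's main results on the Herbrand topos. The lists over a partial combinatory algebra form another such algebra, and the Herbrand truth values are closed under its modified realizability implication and under intersection. This alone makes them a tripos. We then show, without constructing anything in the category of assemblies, that the sets are the $\lnot\lnot$-sheaves and that their inclusion preserves and reflects the structure of a locally cartesian closed pretopos, hence first-order validity. The description of the $\lnot\lnot$-separated objects as Herbrand assemblies comes out at the end.
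\end{abstract}

\section{Introduction}

In \cite{berg} Van den Berg constructed a topos for Herbrand realizability, an interpretation of nonstandard arithmetic in which one supplies a finite list of candidates instead of a single witness \cite{bbs}. He proved that its $\lnot\lnot$-sheaves are the sets and that its $\lnot\lnot$-separated objects are the Herbrand assemblies. His main theorem is that the inclusion $\nabla$ of the sets preserves and reflects the structure of a locally cartesian closed pretopos, and therefore the validity of first-order formulas. Our aim is to give a simpler proof of all of this, including the existence of the topos, over an arbitrary nontrivial partial combinatory algebra (pca).

The original proof has three stages. First each connective and quantifier of the tripos is built by hand, with its own operations on lists. Then finite limits, images, sums, coequalizers and dependent products are computed in the category of Herbrand assemblies. Finally, further calculations with realizers identify that category with the separated objects, and the theorem on $\nabla$ is read off from the formulas of the second stage.

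Two other descriptions of the topos are known. Van Oosten obtained it from a closure operator on the nested realizability tripos (see \cite[Lemma 3.2]{gleason} and \cite[Section 1.2.3]{ms}). Johnstone \cite{gleason} identified it with the Gleason cover of the ordinary realizability topos, which accounts for De Morgan's law and for the preservation of finite sums. To use either description as a proof, one starts from another topos, performs a construction on it, and compares the outcome with Van den Berg's truth values.

We need neither an auxiliary topos nor the calculations with assemblies. The proof rests on two observations. The first is that, if lists are themselves regarded as a pca, the Herbrand truth values are literally closed under implication and intersection. The remaining logic then comes from its usual second-order definition, which has nothing to do with lists. The second is that the map sending ordinary subsets to Herbrand predicates preserves finite meets, finite joins and existential quantification along projections. This is checked from universal properties, and costs one concatenation. It follows that $\nabla$ and its left adjoint can both be obtained by just changing truth values, and that both are coherent functors.

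Several ingredients are borrowed. Application and abstraction for lists, and the monotonicity of that application, are due in a typed setting to Van den Berg, Briseid and Safarik \cite[Section 2]{bbs}, who base Herbrand realizability on them. (Combinatory algebras whose application takes values in a monad are studied in \cite{cgkm}.) That implication, universal quantification and a generic predicate suffice for a tripos goes back to Hyland, Johnstone and Pitts \cite{hjp}, and working with implication and intersection alone is the idea behind Miquel's implicative algebras \cite{miquel}. The functors $\Gamma$ and $\nabla$ are those of \cite{berg}, where they are modelled on \cite{oosten97}. What we contribute is the use of the closure property to construct this tripos, and the resulting route to the theorems; the theorems themselves are Van den Berg's.

Section 2 fixes notation and lists the general facts that we quote. The tripos is constructed in Section 3 (Theorem \ref{tripos}). Section 4 identifies the sheaves (Proposition \ref{sheaves}) and proves the main theorem (Theorem \ref{main}). Assemblies appear only in Section 5 (Theorem \ref{separated}), and Section 6 contains some closing remarks. Background on pcas and triposes can be found in \cite{oosten08}. Our metatheory is classical, but we make no use of choice.

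\section{Notation}

Fix a nontrivial pca $\PP$, with application $r \cdot n$, and a standard coding of finite sequences in it. A \emph{list} is a code $\seq{c_1, \ldots, c_k}$, where $k \geq 0$. Concatenation is written $*$, and $m \preceq n$ means that each entry of $m$ is an entry of $n$. For $U \subseteq \PP$, let $\lists{U}$ be the set of lists with entries in $U$, and put $L = \lists{\PP}$. When we say that an expression belongs to a set, we imply that it is defined.

A \emph{tripos} on $\Sets$ is an indexed Heyting prealgebra with a generic predicate, whose reindexing maps $f^*$ have adjoints $\exists_f \dashv f^* \dashv \forall_f$ satisfying the Beck--Chevalley condition. An object of the associated topos is a set $X$ with a symmetric and transitive predicate $\approx$ on $X \times X$; we abbreviate $x \approx x$ to $Ex$. A morphism $(X, \approx) \to (Y, \approx)$ is an isomorphism class of \emph{functional relations}, that is, of predicates $F$ on $X \times Y$ with
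\begin{align*}
F(x,y) &\leq Ex \land Ey, & x \approx x' \land F(x,y) \land y \approx y' &\leq F(x',y'), \\
Ex &\leq \exists y \, F(x,y), & F(x,y) \land F(x,y') &\leq y \approx y'.
\end{align*}
For the tripos of ordinary subsets this gives the sets equipped with a partial equivalence relation. We identify that topos with $\Sets$ by taking quotients.

We use three standard facts about this construction (see \cite{hjp} and \cite[Chapter 2]{oosten08}) and one about toposes in general (see \cite[Sections A4.3 and A4.4]{elephant}).
\begin{enumerate}
\item[(F1)] Parallel functional relations with $F \leq G$ are isomorphic.
\item[(F2)] The subobjects of $(X, \approx)$ correspond, as an ordered set, to the isomorphism classes of predicates $\phi \leq E$ which are \emph{extensional}: $\phi(x) \land x \approx x' \leq \phi(x')$. The subobject given by $\phi$ is $(X, \phi(x) \land x \approx x')$. Its negation is given by $E \land \lnot\phi$, and its pullback along $F$ by $\exists x \, (F(y,x) \land \phi(x))$.
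\item[(F3)] Composites, finite limits, images and finite unions are given by formulas using only $\top, \land, \bot, \lor$ and $\exists$ along product projections. So a family of monotone maps between two triposes which commutes with reindexing and preserves these operations induces a functor between the toposes, by acting on the predicates $\approx$ and $F$. This functor is \emph{coherent}: it preserves finite limits, images and finite unions.
\item[(F4)] A full, replete, reflective subcategory of a topos whose reflector preserves finite limits is the category of sheaves for a topology. This topology is determined by its dense monos, which are the monos inverted by the reflector. Its separated objects are the dense subobjects of sheaves.
\end{enumerate}

\section{The Herbrand tripos}

A \emph{Herbrand truth value} is a pair $A = (A_a, A_p)$, where $A_p = \lists{U}$ for some $U \subseteq \PP$, and $A_a$ is an upwards closed subset of $(A_p, \preceq)$. The elements of $A_a$ and $A_p$ are its \emph{actual} and \emph{potential} realizers. (In \cite{berg} the same truth value is written $(A_a, U)$.) Let $\Sigma$ be the set of these pairs. For $\phi, \psi \in \Sigma^X$ we put $\phi \leq \psi$ if some $r \in \PP$ \emph{tracks} the inequality, meaning that $n \mapsto r \cdot n$ maps $\phi(x)_p$ into $\psi(x)_p$ and $\phi(x)_a$ into $\psi(x)_a$, for every $x \in X$. Reindexing is precomposition.

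Following \cite{bbs}, we apply one list to another by
\[ \seq{c_1, \ldots, c_k} \bullet n = (c_1 \cdot n) * \cdots * (c_k \cdot n), \]
which we take to be defined exactly when every $c_i \cdot n$ belongs to $L$. Thus $\seq{r} \bullet n = r \cdot n$ whenever $r \cdot n \in L$. In the other direction, recursion on lists gives an $\app \in \PP$ such that $\app \cdot m \cdot n = m \bullet n$ whenever the right-hand side is defined.

\begin{lemm} \label{pca}
$(L, \bullet)$ is a pca, in the following sense. There are $K, S \in L$ such that, for all $l, m, n \in L$, we have $K \bullet m \bullet n = m$, the expression $S \bullet l \bullet m$ is defined, and $S \bullet l \bullet m \bullet n = (l \bullet n) \bullet (m \bullet n)$ whenever the right-hand side is defined.
\end{lemm}
\begin{proof}
Take $K = \seq{\lambda x. \seq{\lambda y. x}}$ and $S = \seq{\lambda x. \seq{\lambda y. \seq{\lambda z. \, \app \cdot (\app \cdot x \cdot z) \cdot (\app \cdot y \cdot z)}}}$.
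\end{proof}

So $L$ has the usual bracket abstraction, which we write $\Lambda u. t$. It is always defined, and $(\Lambda u. t) \bullet n = t[n/u]$ whenever the right-hand side is defined. From now on juxtaposition stands for $\bullet$.

The implication of modified realizability over $L$ is given by
\begin{align*}
(A \imp B)_p &= \{ m \in L \, : \, mn \in B_p \text{ for all } n \in A_p \}, \\
(A \imp B)_a &= \{ m \in (A \imp B)_p \, : \, mn \in B_a \text{ for all } n \in A_a \}.
\end{align*}
Intersections of pairs are taken componentwise, the empty intersection being $\top = (L, L)$.

\begin{lemm} \label{closure}
$\Sigma$ is closed under $\imp$ and under arbitrary intersections. Moreover, $\phi \leq \psi$ holds in $\Sigma^X$ iff $\bigcap_{x \in X} (\phi(x) \imp \psi(x))$ has an actual realizer.
\end{lemm}
\begin{proof}
A concatenation of lists lies in $B_p$ iff each of them does. Hence
\[ (A \imp B)_p = \lists{\{ c \in \PP \, : \, c \cdot n \in B_p \text{ for all } n \in A_p \}}. \]
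If $m \preceq m'$ in this set and $n \in A_a$, then $mn \preceq m'n$ in $B_p$. So $(A \imp B)_a$ is upwards closed, because $B_a$ is. For intersections, we have $\bigcap_i \lists{U_i} = \lists{\bigcap_i U_i}$, and upwards closure is inherited. Finally, if $r$ tracks $\phi \leq \psi$, then $\seq{r}$ is an actual realizer of the intersection; and if $m$ is such a realizer, then $\lambda n. \, \app \cdot m \cdot n$ tracks $\phi \leq \psi$.
\end{proof}

We say that such a list $m$ \emph{realizes} the inequality, and write $m : \phi \leq \psi$.

\begin{theo} \label{tripos}
The preorders $\Sigma^X$ form a tripos.
\end{theo}

Its topos is the \emph{Herbrand topos} $\HT$.

\begin{proof}
What remains is the standard second-order definition of the connectives \cite{hjp, miquel}. It works over any pca and for any set of pairs closed under $\imp$ and $\bigcap$, and we spell it out for completeness. With $C$ ranging over $\Sigma$, with $f: X \to Y$, and with $\imp$ associating to the right, put $\bot = \bigcap_C C$ and
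\begin{align*}
A \land B &= \textstyle\bigcap_C \big( (A \imp B \imp C) \imp C \big), \\
A \lor B &= \textstyle\bigcap_C \big( (A \imp C) \imp (B \imp C) \imp C \big), \\
(\forall_f \phi)(y) &= \textstyle\bigcap_{fx = y} (\top \imp \phi(x)), \\
(\exists_f \phi)(y) &= \textstyle\bigcap_C \big( \big( \bigcap_{fx = y} (\phi(x) \imp C) \big) \imp C \big).
\end{align*}
These lie in $\Sigma$ by Lemma \ref{closure}. The connectives act pointwise on predicates, so they commute with reindexing. The required laws are realized by the familiar terms below; in each line the same reading applies to potential and to actual realizers.
\[
\begin{array}{l|l|l}
\text{assumption} & \text{conclusion} & \text{realizer} \\ \hline
 & \bot \leq \phi, \quad \phi \leq \top & \Lambda u. u \\
 & \phi_1 \land \phi_2 \leq \phi_i & \Lambda p. p (\Lambda u_1 u_2. u_i) \\
r_i : \theta \leq \phi_i \quad (i = 1,2) & \theta \leq \phi_1 \land \phi_2 & \Lambda u k. k (r_1 u)(r_2 u) \\
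 & \phi_i \leq \phi_1 \lor \phi_2 & \Lambda u k_1 k_2. k_i u \\
r_i : \phi_i \leq \theta \quad (i = 1,2) & \phi_1 \lor \phi_2 \leq \theta & \Lambda p. p r_1 r_2 \\
r : \theta \land \phi \leq \psi & \theta \leq (\phi \imp \psi) & \Lambda u v. r (\Lambda k. k u v) \\
r : \theta \leq (\phi \imp \psi) & \theta \land \phi \leq \psi & \Lambda p. p r \\
r : f^* \chi \leq \phi & \chi \leq \forall_f \phi & \Lambda u v. r u \\
r : \chi \leq \forall_f \phi & f^* \chi \leq \phi & \Lambda u. r u \nil \\
r : \phi \leq f^* \chi & \exists_f \phi \leq \chi & \Lambda p. p r \\
r : \exists_f \phi \leq \chi & \phi \leq f^* \chi & \Lambda u. r (\Lambda k. k u)
\end{array}
\]
The value of either quantifier at $y$ depends only on the set $\{ \phi(x) : fx = y \}$, which gives the Beck--Chevalley condition. The identity on $\Sigma$ is a generic predicate.
\end{proof}

The logical operations are determined up to isomorphism by the order, so they agree with those of \cite{berg}. We will not need the formulas for $\land$, $\lor$ and $\exists$ again.

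\section{Gamma and nabla}

In this section we compare the Herbrand tripos with the tripos of subsets. For $\phi \in \Sigma^X$ and $S \subseteq X$ define
\[ \gamma\phi = \{ x \in X \, : \, \phi(x)_a \neq \emptyset \}, \qquad
(\delta S)(x) = \begin{cases} (L, L) & \text{if } x \in S, \\ (\emptyset, L) & \text{if } x \notin S. \end{cases} \]
Both maps are monotone and commute with reindexing, and $\gamma\delta S = S$.

\begin{lemm} \label{order}
For $\phi \in \Sigma^X$ and $S \subseteq X$ we have:
\begin{enumerate}
\item $\phi \leq \delta S$ iff $\gamma\phi \subseteq S$. In other words, $\gamma \dashv \delta$.
\item $\delta S \leq \phi$ iff there is a list $m$ which lies in $\phi(x)_p$ for all $x \in X$, and in $\phi(x)_a$ for all $x \in S$.
\end{enumerate}
\end{lemm}
\begin{proof}
In item 1 the condition is necessary since $\gamma\delta S = S$, and if it holds, the identity tracks $\phi \leq \delta S$. In item 2, pass from a tracking $r$ to $m = r \cdot \nil$, and from $m$ to $\lambda n. m$.
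\end{proof}

\begin{lemm} \label{coherent}
Both $\gamma$ and $\delta$ preserve finite meets, finite joins and existential quantification along projections $\pi: X \times Y \to X$.
\end{lemm}
\begin{proof}
As a left adjoint, $\gamma$ preserves joins. It preserves $\exists_\pi$ because its right adjoint commutes with $\pi^*$. It preserves finite meets because these are pointwise, and $x \in \gamma\phi$ iff $\top \leq \phi(x)$ in $\Sigma^1$.

As a right adjoint, $\delta$ preserves meets. For the rest we use item 2 of the previous lemma. The empty list witnesses $\delta\emptyset \leq \phi$ for every $\phi$. If $m$ witnesses $\delta S \leq \phi$ and $n$ witnesses $\delta T \leq \phi$, then $m * n$ lies in every $\phi(x)_p$, and by upwards closure it witnesses $\delta(S \cup T) \leq \phi$. So $\delta$ preserves finite joins. Finally, for $S \subseteq X \times Y$ we have
\[ \delta S \leq \pi^*\phi \quad \text{iff} \quad \delta(\pi S) \leq \phi. \]
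Indeed, if $Y$ is inhabited, the two sides impose the same condition on $m$, and if $Y$ is empty, both are true. Hence $\delta(\pi S) \cong \exists_\pi \delta S$.
\end{proof}

By (F3) we obtain coherent functors $\Gamma: \HT \to \Sets$ and $\nabla: \Sets \to \HT$, with
\[ \Gamma(X, \approx) = \gamma E / \gamma(\approx), \qquad \nabla Y = (Y, \delta(y = y')), \]
and $\Gamma\nabla \cong 1$. These are exactly the functors defined in \cite[Section 5]{berg}.

\begin{prop} \label{sheaves}
$\Gamma$ is left adjoint to $\nabla$, and $\nabla$ is an equivalence from $\Sets$ to the category of $\lnot\lnot$-sheaves in $\HT$.
\end{prop}
\begin{proof}
We show that applying $\Gamma$ is a bijection from maps $(X, \approx) \to \nabla Y$ to functions $\Gamma(X, \approx) \to Y$. Such a function is a functional relation $R \subseteq X \times Y$ from $(X, \gamma(\approx))$ to $(Y, =)$. By Lemma \ref{coherent}, $\delta R$ is a functional relation from $(X, \delta\gamma(\approx))$ to $\nabla Y$. Since ${\approx} \leq \delta\gamma(\approx)$, its restriction
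\[ G(x,y) = Ex \land \delta R(x,y) \]
is a functional relation from $(X, \approx)$ to $\nabla Y$, and $\gamma G = R$. Any functional relation $F$ between these objects with $\gamma F = R$ satisfies $F \leq G$ by Lemma \ref{order}, so $F \cong G$ by (F1). Thus $\Gamma \dashv \nabla$. The counit is invertible, so $\nabla$ is full and faithful.

By (F4) it remains to see that $\Gamma$ inverts precisely the $\lnot\lnot$-dense monos. Let $\phi$ give a subobject of $(X, \approx)$. Since $\bot \cong \delta\emptyset$, we have for every $\psi \in \Sigma^X$
\[ \psi \land \phi \leq \bot \quad \text{iff} \quad \gamma\psi \cap \gamma\phi = \emptyset \quad \text{iff} \quad \psi \leq \delta(X \setminus \gamma\phi). \]
So $\lnot\phi \cong \delta(X \setminus \gamma\phi)$. The subobject is $\lnot\lnot$-dense iff $E \land \lnot\phi \leq \bot$, hence iff $\gamma E \subseteq \gamma\phi$. This says that $\Gamma$ inverts its inclusion.
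\end{proof}

\begin{theo} \label{main}
Finite limits, covers, finite sums, quotients of equivalence relations and dependent products, that is, all the structure of a locally cartesian closed pretopos, are preserved and reflected by $\nabla: \Sets \to \HT$. Consequently a first-order formula is valid in a structure $M$ in $\Sets$ iff it is valid in $\nabla M$.
\end{theo}
\begin{proof}
We know that $\nabla$ is coherent. So it preserves finite limits and covers. It also preserves finite sums, which are disjoint unions of subobjects, and quotients, which are covers with a prescribed kernel pair.

Dependent products are preserved by any inclusion of sheaves. Explicitly, for functions $W \to Y$ and $f: Y \to Z$ and a map $A \to \nabla Z$, there are natural bijections
\begin{align*}
\mathrm{Hom}_{\nabla Z}(A, \nabla \Pi_f W) &\cong \mathrm{Hom}_Z(\Gamma A, \Pi_f W) \cong \mathrm{Hom}_Y(f^* \Gamma A, W) \\
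&\cong \mathrm{Hom}_Y(\Gamma (\nabla f)^* A, W) \cong \mathrm{Hom}_{\nabla Y}((\nabla f)^* A, \nabla W).
\end{align*}

A diagram of sets is an instance of one of these constructions iff the comparison map with the actual instance is invertible. By what we have just shown, $\nabla$ carries this map to the corresponding comparison map in $\HT$. Being full and faithful, $\nabla$ reflects isomorphisms, so it reflects the structure.

Finally, implication and universal quantification of subobjects are special cases of dependent products. So, by induction, the interpretation of a formula in $\nabla M$ is the image under $\nabla$ of its interpretation in $M$, and one is the maximal subobject iff the other is.
\end{proof}

\section{Herbrand assemblies}

By Proposition \ref{sheaves} and (F4), the $\lnot\lnot$-separated objects are the dense subobjects of the objects $\nabla X$. In this section we match them with the following notion from \cite{berg}.

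\begin{defi}
A \emph{Herbrand assembly} consists of a set $X$, a set $U \subseteq \PP$, and a predicate $\alpha \in \Sigma^X$ such that $\alpha(x)_p = \lists{U}$ and $\alpha(x)_a \neq \emptyset$ for all $x$. A morphism $(Y, V, \beta) \to (X, U, \alpha)$ is a function $f: Y \to X$ with $\beta \leq f^*\alpha$.
\end{defi}

In \cite{berg} a tracking must map $\lists{V}$ into $\lists{U}$ even when $Y$ is empty. This makes no difference, as $\lambda n. \nil$ does so. An assembly is regarded there as the object $(X, \approx_\alpha)$, where $x \approx_\alpha x'$ is $\alpha(x)$ if $x = x'$, and $(\emptyset, \lists{U})$ otherwise.

\begin{lemm} \label{constant}
A predicate $\phi \in \Sigma^X$ is extensional on $\nabla X$ iff it is isomorphic to a predicate whose set of potential realizers does not depend on $x$.
\end{lemm}
\begin{proof}
Extensionality amounts to the inequality $\phi(x) \leq (\delta(x = x') \imp \phi(x'))$ on $X \times X$. If $\phi(x)_p$ does not depend on $x$, then $\Lambda u v. u$ realizes it. Conversely, any realizer of it also realizes $\phi \leq \psi$, where
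\[ \psi(x) = \bigcap_{x' \in X} \big( \delta(x = x') \imp \phi(x') \big). \]
Taking $x' = x$, we see that $\Lambda u. u \nil$ realizes $\psi \leq \phi$. And $\psi(x)_p$ does not depend on $x$, because $\delta(x = x')_p$ is always $L$.
\end{proof}

\begin{theo} \label{separated}
The assignment $(X, U, \alpha) \mapsto (X, \approx_\alpha)$ is an equivalence from the category of Herbrand assemblies to the full subcategory of $\lnot\lnot$-separated objects in $\HT$.
\end{theo}
\begin{proof}
A subobject $\phi$ of $\nabla X$ is dense iff $\gamma\phi = X$. So by Lemma \ref{constant} and (F2), the dense subobjects of $\nabla X$ are exactly the objects $(X, \alpha(x) \land \delta(x = x'))$ for assemblies $(X, U, \alpha)$. The meet occurring here is isomorphic to $\approx_\alpha$. Indeed, $\approx_\alpha$ lies below both conjuncts. Any other lower bound $\theta$ has no actual realizers off the diagonal, so a tracking of $\theta(x,x') \leq \alpha(x)$ also tracks $\theta \leq {\approx_\alpha}$.

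Since $\nabla X$ is a sheaf, a map $(Y, \approx_\beta) \to (X, \approx_\alpha)$ extends uniquely to a map $\nabla Y \to \nabla X$, and this is $\nabla f$ for a unique function $f$. By (F2), a map $\nabla f$ restricts to the two subobjects iff
\[ \beta(y) \leq \exists x \, \big( \delta(fy = x) \land \alpha(x) \big). \]
As $\alpha$ is extensional, the right-hand side is isomorphic to $\alpha(fy)$. So the maps $(Y, \approx_\beta) \to (X, \approx_\alpha)$ correspond bijectively to the morphisms of assemblies, and this correspondence respects composition because $\nabla$ does.
\end{proof}

\section{Conclusion}

Lists entered the argument in two places. In Lemmas \ref{pca} and \ref{closure} they provided a pca over which $\Sigma$ is closed under implication and intersection. In Lemma \ref{coherent} the empty list and concatenation showed that $\delta$ preserves empty and binary joins. The rest is general reasoning about realizability and triposes.

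We have not reproved the results of \cite[Sections 6 and 7]{berg} on projectives and on arithmetical principles. Explicit constructions on assemblies remain useful for those, but they are not needed for the existence of the topos, for its sheaves and separated objects, or for the theorem on $\nabla$.

\end{document}
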